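\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\F}{\mathbb{F}}
\begin{document}
\title{{\bf The optimal entanglement cost of bi-directional quantum teleportation of correlated states}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two independent GHZ-like states can be teleported in opposite directions with two Bell pairs. We characterize the least number of Bell pairs per copy needed for an arbitrary finite-dimensional source, whose two halves may be correlated. This quantity, the quantum uncommon information of Oppenheim and Winter, was known only through bounds and special cases. We prove that it equals the infimum of the information cost of exact protocols acting on one copy of the source. It follows that it is additive, and that it equals $S(A|B)+S(B|A)$ whenever one side is classical, as Oppenheim and Winter conjectured. We also evaluate it for degradable sources, which include all two-qubit sources of rank two. An interactive protocol exchanges any pair of $d$-level systems with antisymmetric weight $p$ at a cost of $4\sqrt{p(1-p)}\log d+O(1)$, and this is optimal for Werner states up to an additive constant. Finally, for sources with a classical side, we find the optimal rate when the channel suffers flip or phase damping noise.

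\vspace{5mm}\noindent Keywords: Bi-directional teleportation; State exchange; Quantum information cost; Noisy channels
\end{abstract}

\section{Introduction}
Quantum teleportation moves an unknown state between two users at the price of shared entanglement and classical messages \cite{Bennett}. In bi-directional quantum teleportation (BQT), each of the users, Alice and Bob, must end up with the state that the other one held. Tabatabaei and Vakili \cite{TV} treated two $n$-qubit GHZ-like states, of the form $\alpha_0|0\ldots0\rangle+\alpha_1|1\ldots1\rangle$. Their protocol reduces each state to one qubit and exchanges these qubits through a four-qubit channel, which consists of two Bell pairs (ebits).

For arbitrary independent qubits, two ebits are necessary \cite{EJPP}, and the performance of imperfect resources is studied in \cite{SW}. Correlated states can be cheaper, since two equal states need not be moved at all. The least number of ebits per copy that exchanges the halves of a source $\rho_{AB}$, with free classical communication, is the \emph{quantum uncommon information} $\Upsilon(\rho)$ of Oppenheim and Winter \cite{OW}. With $R$ a purifying system, the main earlier results are the following.

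$\bullet$ Upper bounds: $\Upsilon\le S(AB)$ and $\Upsilon\le E_C(A{:}R)+E_C(B{:}R)$, where $E_C$ is the entanglement cost \cite{OW}. Lee, Bae, Yamasaki and Lee \cite{LBYL} obtain a further bound for sources with a ``common subspace''.

$\bullet$ Lower bounds: $\Upsilon\ge S(BV)-S(AV)$ for every part $V$ of $R$, and $\Upsilon\ge D^{\to}(R\rangle A)+D^{\to}(R\rangle B)$, where $D^\to$ is the one-way distillable entanglement \cite{OW}. A referee-assisted bound is given in \cite{LBYL}.

$\bullet$ Exact values: these are known for states that are classical on both sides, for states supported on the symmetric or antisymmetric subspace \cite{OW}, and under certain Markov conditions \cite{LTYAL}. The value for states that are classical on one side is conjectured in \cite{OW}. According to \cite{LBYL}, there was no viable candidate for a general formula.

In this paper we prove a formula for $\Upsilon$ that holds for every source and involves only one copy of it (Theorem 1). It is an infimum over protocols with arbitrarily many messages and arbitrarily large ancillas, so it is not by itself an algorithm for computing $\Upsilon$. It does give additivity, a lower bound that contains both bounds of \cite{OW} (Theorem 2), and closed forms that include the conjectured one (Theorem 3). It also leads to a protocol that improves on the upper bounds above by an unbounded factor (Theorem 4).

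The information cost in our formula is due to Touchette \cite{Tou}. He showed that it measures qubit communication when entanglement is free and a fixed error is allowed on each copy. We use his direct-sum argument, and the information flow argument of Lauri\`ere and Touchette \cite{LT}. Here it is entanglement that is counted, classical messages are free, and the error must vanish on the whole block. The new steps are a bound on the information carried by all the classical messages in terms of the ebits consumed, and a way to remove the error at negligible cost. That additional rounds can save entanglement was shown, for certain two-qubit gates, by Wakakuwa, Soeda and Murao \cite{WSM}.

Section 2 reviews the task and the tools. Section 3 contains the formula and its consequences, and Section 4 treats noise in the channel.

\section{A brief review of state exchange}
Logarithms are to base two, and $h$ is the binary entropy. Let $\rho_{AB}$ be a state on $\mathbb{C}^d\otimes\mathbb{C}^d$ with purification $\psi_{ABR}$. Let $\F$ swap $A$ and $B$, and put $\psi^{\rm f}=\F\psi$. GHZ-like states correspond to $d=2$, after the local reduction of \cite{TV}. The fidelity of a state $\sigma$ with a vector $\phi$ is $\langle\phi|\sigma|\phi\rangle$.

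Protocols using local operations and classical communication (LOCC) have finitely many rounds and outcomes. A rate $r$ is \emph{achievable} if there are LOCC protocols that act on $\psi^{\otimes m}$ and $N_m$ ebits, with $\limsup N_m/m\le r$, and whose outputs have fidelity tending to one with $(\psi^{\rm f})^{\otimes m}$. The infimum of the achievable rates is $\Upsilon(\rho)$. Since $R$ is included in the test, such protocols work on average for every ensemble with density matrix $\rho$.

We use the following known results.

$\bullet$ Given many copies of a pure state, a register $C$ can be transferred by LOCC, with vanishing error, to a user who holds $B$. The net cost is $S(C|B)$ ebits per copy, and a negative cost means that ebits are gained. This is state merging \cite{HOW}.

$\bullet$ Copies of a bipartite pure state $\chi$ can be made from ebits, or turned into ebits, at the rate of its entanglement entropy $E(\chi)$ \cite{BBPS}.

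$\bullet$ For two states at trace distance $\frac12\|\sigma-\sigma'\|_1\le\eta\le 1$, the entropies $S(X)$ differ by at most $\eta\log\dim X+1$. The conditional entropies $S(X|Y)$ differ by at most $2\eta\log\dim X+(1+\eta)h(\frac{\eta}{1+\eta})$ \cite{Winter}.

A \emph{coherent protocol} $\Pi$ starts from $\psi\otimes\chi$, where $\chi$ is any finite-dimensional pure state shared by the users. It consists of finitely many local isometries and transmissions of quantum registers. Let $C_i$ be the $i$th message, and let $A_i$ and $B_i$ be everything else that Alice and Bob hold at that moment. Since $A_iB_iC_iR$ is pure,
\begin{equation}\label{dual}
I(C_i{:}R|A_i)=I(C_i{:}R|B_i)=S(C_i|A_i)+S(C_i|B_i).
\end{equation}
The \emph{information cost} of $\Pi$ is \cite{Tou}
\begin{equation}\label{Q}
Q(\Pi)=\frac12\sum_i I(C_i{:}R|B_i).
\end{equation}
It does not depend on the choice of purification. The protocol has error at most $\varepsilon$ if its two output registers, together with $R$, have fidelity at least $1-\varepsilon$ with $\psi^{\rm f}$. It is \emph{exact} if $\varepsilon=0$. Its final state is then $\psi^{\rm f}\otimes\chi'$ for some pure state $\chi'$ of the leftover registers.

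\section{BQT of correlated states}
\subsection{The optimal cost}
\begin{theorem}
For every finite-dimensional source,
\begin{equation}\label{main}
\Upsilon(\rho)=\inf\{Q(\Pi):\ \Pi\mbox{ is an exact coherent protocol for one copy of }\rho\}.
\end{equation}
Moreover, $\Upsilon(\rho_1\otimes\rho_2)=\Upsilon(\rho_1)+\Upsilon(\rho_2)$.
\end{theorem}
The proof has four steps. The first gives the upper bound in (\ref{main}), and the other three give the lower bound.

\medskip\noindent{\bf Step 1: from information to ebits.} Let $\Pi$ be exact, and run it on $m$ copies. The users prepare $\chi^{\otimes m}$ from ebits, perform each transmission by state merging, and finally turn $\chi'^{\otimes m}$ into ebits. The total error vanishes as $m\to\infty$.

Let $\Sigma$ be the sum of the entropies of Alice's and Bob's entire holdings in $\Pi$. Local isometries preserve $\Sigma$. A message from Alice to Bob changes it by $\Delta\Sigma=S(C_i|B_i)-S(C_i|A_i)$. By (\ref{dual}), the merging cost of this message is
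\begin{equation}
S(C_i|B_i)=\tfrac12 I(C_i{:}R|B_i)+\tfrac12\Delta\Sigma .
\end{equation}
The cost of a message from Bob is given by the same right-hand side. Initially $\Sigma=S(A)+S(B)+2E(\chi)$, and at the end $\Sigma=S(A)+S(B)+2E(\chi')$. The mergings therefore cost $Q(\Pi)+E(\chi')-E(\chi)$ in total. After including the first and last stages, the net rate is $Q(\Pi)$.

This procedure needs a working stock of at most $cm$ ebits, with $c$ depending only on $\Pi$. Running it on $J$ blocks in succession, and reusing the stock, gives the rate $Q(\Pi)+c/J$ with no credit for returned ebits. Letting $J$ grow proves $\Upsilon\le Q(\Pi)$.

\medskip\noindent{\bf Step 2: from ebits to information.} Take an LOCC protocol for $m$ copies that uses $N$ ebits and has fidelity at least $1-\varepsilon$. We may refine it so that every step is a local measurement with one Kraus operator per outcome, and every outcome $M_i$ is announced. Discarded registers are measured in the same way. This does not change the average output. Conditional on the transcript $T_i=M_1\ldots M_i$, the state is now pure.

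Make this protocol coherent. The measuring user writes the outcome into two registers, keeps one and sends the other. The retained copies dephase the transcript. Hence the term of (\ref{Q}) for an outcome sent by Alice is $\frac12 I(M_i{:}R^m|\hat B\,T_{i-1})$, where $\hat B$ is Bob's current quantum register in the LOCC protocol.

Let $a_i$ and $b_i$ be the entropies of Alice's and Bob's quantum registers after step $i$, conditional on $T_i$. Alice's measurement does not alter the average state of $\hat BR^m$. In each branch, the entropy of $\hat BR^m$ equals that of her own register. Therefore
\begin{equation}
I(M_i{:}\hat BR^m|T_{i-1})=a_{i-1}-a_i,\qquad I(M_i{:}\hat B|T_{i-1})=b_{i-1}-b_i\ge0 .
\end{equation}
The chain rule gives
\begin{equation}\label{key}
I(M_i{:}R^m|\hat B\,T_{i-1})=(a_{i-1}-a_i)-(b_{i-1}-b_i)\le(a_{i-1}+b_{i-1})-(a_i+b_i).
\end{equation}
By (\ref{dual}) and symmetry, the same upper bound holds for Bob's messages. These bounds telescope, however many rounds there are.

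At the start, $a_0+b_0=m[S(A)+S(B)]+2N$. At the end, the conditional states are at average trace distance at most $\sqrt\varepsilon$ from the target. The final value of $a_i+b_i$ is thus at least $m[S(A)+S(B)]-2(\sqrt\varepsilon\,m\log d+1)$. We have obtained a coherent protocol for $\rho^{\otimes m}$ with error at most $\varepsilon$ and
\begin{equation}\label{QN}
Q\le N+\sqrt\varepsilon\,m\log d+1 .
\end{equation}

\medskip\noindent{\bf Step 3: one copy.} This is the direct-sum argument of \cite{Tou}. Let $\Pi$ be a coherent protocol for $\rho_1\otimes\cdots\otimes\rho_m$, with references $R_1,\ldots,R_m$. Define a protocol $\Pi_j$ for $\rho_j$ by including the other purified sources in the shared state. Give $R_{<j}$ to Bob and $R_{>j}$ to Alice, and run $\Pi$. The error of $\Pi_j$ is at most that of $\Pi$, and
\begin{equation}\label{sum}
\sum_jQ(\Pi_j)=\frac12\sum_i\sum_jI(C_i{:}R_j|B_iR_{<j})=Q(\Pi).
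\end{equation}
Combine (\ref{sum}) with (\ref{QN}) and let $m\to\infty$. For every achievable $r$, there are one-copy protocols with error tending to zero and cost at most $r+o(1)$.

\medskip\noindent{\bf Step 4: removing the error.} It remains to make these protocols exact. The added cost must be small independently of the size of their ancillas.

Let $\lambda_1,\ldots,\lambda_k$ be the nonzero eigenvalues of $\rho$, let $\lambda$ be the smallest, and take $\dim R=k$. If the error is at most $\varepsilon$, the final vector is within $\sqrt{2\varepsilon}$ of some $\psi^{\rm f}\otimes\chi'$. Both vectors have the original marginal on $R$, so they can be written as
\begin{equation}
\sum_j\sqrt{\lambda_j}\,V|j\rangle\otimes|j\rangle_R\qquad\mbox{and}\qquad\sum_j\sqrt{\lambda_j}\,V'|j\rangle\otimes|j\rangle_R .
\end{equation}
Here $V$ and $V'$ are isometries from $\mathbb{C}^k$ into the users' joint space $\mathcal H$, and $\|V-V'\|\le\delta:=\sqrt{2\varepsilon/\lambda}$. We take $\varepsilon>0$ small enough that $\delta<1/2$.

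We need one elementary operation. Alice has a flag register with an idle state $|0\rangle$ and an active subspace spanned by $|1\rangle,|2\rangle$. In the active branch she moves the flag and all her registers into a message, which otherwise stays in a vacuum state. If the message is not the vacuum, Bob applies a prescribed unitary to it and his own registers. He returns the message, and Alice undoes her move. This applies any desired unitary on (active subspace)$\,\otimes\,\mathcal H$, and the identity on the idle branch.

Suppose the active branch has weight $w$. While either message is in transit, the global state is within trace distance $\sqrt w$ of a state in which the message is the vacuum. For the latter state $I(C_i{:}R|B_i)=0$. Apply the continuity bound to $S(R|B_i)$ and $S(R|B_iC_i)$. Each of the two messages then costs at most $\kappa(\sqrt w)$, where
\begin{equation}
\kappa(\eta)=2\eta\log k+(1+\eta)\,h\!\left(\tfrac{\eta}{1+\eta}\right).
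\end{equation}

We now use a linear combination of operators, in the manner of \cite{CW}. The operator $H=(1-\delta)(V'-V)/\delta$ is a contraction. Put $G=V(1-H^\dagger H)^{1/2}$. Alice prepares the flag in the state $\sqrt{1-\delta}\,|0\rangle+\sqrt\delta\,|1\rangle$, and the users apply a unitary extending the isometry
\begin{equation}
|1\rangle\otimes Vx\ \mapsto\ |1\rangle\otimes Hx+|2\rangle\otimes Gx,\qquad x\in\mathbb{C}^k .
\end{equation}
Alice then applies a unitary to the flag that maps its prepared state to $|0\rangle$. The idle component becomes $(1-\delta)Vx+\delta Hx=(1-\delta)V'x$. So the total effect is
\begin{equation}
Vx\ \mapsto\ (1-\delta)\,|0\rangle\otimes V'x+\sqrt{1-(1-\delta)^2}\;Wx ,
\end{equation}
where $W$ maps into the active branch. Since the total map and $V'$ are isometries, so is $W$.

A second elementary operation, of weight at most $2\delta$, maps $Wx$ to $|1\rangle\otimes V'x$. The flag now factors out, and the protocol is exact. The added cost is at most $4\kappa(\sqrt{2\delta})$, which tends to zero with $\varepsilon$. This proves (\ref{main}).

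For additivity, equation (\ref{sum}) splits an exact protocol for $\rho_1\otimes\rho_2$ into exact protocols for the two factors, with the same total cost. Conversely, protocols for the factors can be run side by side. $\square$

\medskip
In \cite{LTYAL,LBYL}, entanglement may be returned and only the net amount is counted. This gives the same $\Upsilon$, provided $O(m)$ ebits are involved. Indeed, if $N'$ ebits are returned, Step 2 gives $Q\le N-N'+\sqrt\varepsilon\,(m\log d+N')+1$.

\subsection{A lower bound}
For a part $V$ of the reference, write $g(V)=S(BV)-S(AV)$. Since the total state is pure, passing to the complementary part of the reference changes the sign of $g$.

\begin{theorem}
For every purification whose reference is divided into parts $R_1,\ldots,R_\ell$,
\begin{equation}\label{chain}
\Upsilon(\rho)\ge\frac12\sum_{j=1}^{\ell}\big|g(R_{\le j})-g(R_{<j})\big| .
\end{equation}
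In particular, for every decomposition $\rho=\sum_xp_x\rho^x$,
\begin{equation}\label{ens}
\Upsilon(\rho)\ge S(A)-S(B)+2\sum_xp_x\big[S(\rho^x_B)-S(\rho^x_A)\big].
\end{equation}
\end{theorem}
To prove this, take an exact protocol. As in \cite{LT}, follow the mutual information between $R_j$ and Alice's entire holdings, conditional on $R_{<j}$. Local isometries preserve it, and the $i$th message changes it by $\pm I(C_i{:}R_j|A_iR_{<j})$. It starts at $I(R_j{:}A|R_{<j})_\psi$ and ends at $I(R_j{:}B|R_{<j})_\psi$. These two values differ by $g(R_{\le j})-g(R_{<j})$, so
\begin{equation}
\big|g(R_{\le j})-g(R_{<j})\big|\le\sum_iI(C_i{:}R_j|A_iR_{<j}).
\end{equation}
The sum of the right-hand sides over $j$ is $2Q(\Pi)$. Theorem 1 now gives (\ref{chain}).

For (\ref{ens}), use the purification $\sum_x\sqrt{p_x}\,|x\rangle_{R_1}|\psi^x\rangle_{ABR_2}|x\rangle_{R_3}$, where $\psi^x$ purifies $\rho^x$. Let $s$ be the sum in (\ref{ens}). Along the chain, $g$ takes the values $g(\emptyset)$, $s$, $-s$, $-g(\emptyset)$. The right-hand side of (\ref{chain}) is therefore $|s-g(\emptyset)|+|s|\ge2s-g(\emptyset)$. $\square$

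\medskip
With $\ell=2$, the bound (\ref{chain}) implies the bound $\Upsilon\ge|g(R_1)|$ of \cite{OW}. The supremum of $s$, regularized over tensor powers, is $D^\to(R\rangle B)$ \cite{DW}. Hence (\ref{ens}) and additivity give $\Upsilon\ge S(A)-S(B)+2D^\to(R\rangle B)$. The other bound of \cite{OW} is the average of this inequality and its mirror image.

\subsection{Sources with a closed form}
Call a source \emph{degradable} if some channel acting on $A$ maps $\psi_{AR}$ to $\psi_{BR}$, or some channel acting on $B$ does the reverse.

\begin{theorem}
(a) If $\rho=\sum_xp_x|x\rangle\langle x|_A\otimes\sigma^x_B$ with orthonormal $|x\rangle$, then
\begin{equation}\label{cq}
\Upsilon(\rho)=S(A|B)+S(B|A).
\end{equation}
(b) If $\rho$ is degradable, then $\Upsilon(\rho)=|S(A)-S(B)|$. This holds for every two-qubit source of rank at most two.
\end{theorem}
For (a), apply (\ref{ens}) with $\rho^x=|x\rangle\langle x|\otimes\sigma^x$. Then $s=S(B|A)$, and the bound reads
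\[
\Upsilon\ge S(A)-S(B)+2S(B|A)=S(A|B)+S(B|A).
\]
This is the inequality conjectured in \cite{OW}. The matching protocol is theirs. Alice sends a coherent copy of $x$, Bob sends $B$, and Alice sends her original $x$, whose duplicate Bob uncomputes. By (\ref{dual}), these messages cost $\frac12S(A|B)$, $S(B|A)$ and $\frac12S(A|B)$.

For (b), the lower bound is (\ref{chain}) with $\ell=1$. For the upper bound, suppose the degrading channel acts on $A$. Alice applies its isometric extension $A\to\tilde BC$ and sends $C$. The state of $\tilde BR$ is now $\psi_{BR}$, and Bob holds a purification of it. He therefore reaches $\psi^{\rm f}$ by a local isometry. We have $S(C\tilde B)=S(A)$, $S(CB)=S(\tilde BR)=S(A)$ and $S(\tilde B)=S(B)$. By (\ref{dual}), the cost is $S(A)-S(B)$.

Finally, a two-qubit source of rank at most two is the image of a qubit under an isometry into $AB$. Every qubit channel with a qubit environment is degradable or antidegradable \cite{WP}, so such a source is degradable. $\square$

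\medskip
As an example of (a), let Alice hold one of two orthogonal GHZ-like states, with equal probabilities. Let Bob hold the corresponding one of two GHZ-like states whose overlap has modulus $c$. Then $\Upsilon=1-h(\frac{1+c}2)$.

Part (b) covers an example built from the W-like states discussed in \cite{TV}. Let a uniformly random $n$-qubit W-like state be shared through the isometry $|j\rangle\mapsto\sqrt t\,|j\rangle|0\rangle+\sqrt{1-t}\,|0\rangle|j\rangle$, where $j$ labels the excited qubit and $|0\rangle$ has no excitation. Each user receives the output of an erasure channel, so the source is degradable and $\Upsilon=|2t-1|\log n$.

\subsection{An interactive protocol}
Let $P_\pm=(1\pm\F)/2$, and put
\begin{equation}
p=\Tr(\rho P_-),\qquad q=1-p,\qquad\gamma=\sqrt{pq}.
\end{equation}
The Werner state with parameter $p$ is $qP_+/d_++pP_-/d_-$, where $d_\pm=d(d\pm1)/2$. If $\gamma=0$, the swap only multiplies $\psi$ by a sign and costs nothing.

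\begin{theorem}
Every source with $\gamma>0$ satisfies
\begin{equation}\label{up}
\Upsilon(\rho)\le4\gamma\log(d/\gamma).
\end{equation}
For Werner states, for all $d\ge2$ and all $p$,
\begin{equation}\label{wer}
4\gamma\log d-2\le\Upsilon(\rho)\le4\gamma\log d+2.2 .
\end{equation}
\end{theorem}
The protocol applies the swap many times, each time on a branch of small weight. Counting a call by the weight of its branch is the idea of Las Vegas query complexity \cite{BY}.

Write $\psi=\sqrt q\,\psi_++\sqrt p\,\psi_-$, with unit vectors satisfying $\F\psi_\pm=\pm\psi_\pm$. Between moves, the state $\sigma$ of $ABR$ will be supported on the span of $\psi_\pm$. Alice will hold its purification, and Bob will hold only $B$.

\medskip\noindent{\bf One move.} Let $\theta$ be a unit vector with $\tau=\sigma-w|\theta\rangle\langle\theta|\ge0$. By an isometry on her purifying register, Alice creates a flag $Z$ whose active branch is $\sqrt w\,\theta$ and whose idle branch purifies $\tau$. She keeps the flag. In the active branch she places $A$ in a message, which is otherwise the vacuum. Bob swaps a non-vacuum message with $B$ and returns it. The new state of $ABR$ is $\tau+w\F|\theta\rangle\langle\theta|\F$.

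Because Alice keeps $Z$, the outgoing message $C$ is block diagonal in the flag. Thus
\begin{equation}
I(C{:}R|B)=I(Z{:}R|B)+wI(A{:}R|B)_\theta\le I_\theta+2w\log d ,
\end{equation}
where $I_\theta$ is the Holevo information of the ensemble $\{w|\theta\rangle\langle\theta|,\tau\}$. The returning message obeys the same bound with $\F\theta$ in place of $\theta$. The move therefore costs at most
\begin{equation}\label{move}
2w\log d+\tfrac12(I_\theta+I_{\F\theta}).
\end{equation}
We always have $I_\theta\le h(w)$. Also, the Holevo information is at most the average relative entropy to any fixed state. Take this state to be $\tau/(1-w)$. If $\tau$ is invertible on the span of $\psi_\pm$, concavity of the logarithm gives
\begin{equation}\label{hol}
I_\theta\le-w\Big\langle\theta\Big|\log\frac{\tau}{1-w}\Big|\theta\Big\rangle\le w\log\langle\theta|\tau^{-1}|\theta\rangle ,
\end{equation}
and likewise for $\F\theta$.

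\medskip\noindent{\bf The sequence of moves.} In the basis $\psi_\pm$, let
\begin{equation}
\sigma_z=\left(\begin{array}{cc}q&z\\z&p\end{array}\right).
\end{equation}
The initial state is $\sigma_\gamma$ and the target is $\sigma_{-\gamma}$. Fix $0<\zeta<1/2$ and put $z_0=(1-2\zeta)\gamma$.

A first move with $\theta=\psi$ and $w=\zeta$ produces $\sigma_{z_0}$. Next, make $T$ moves with $\theta=(\psi_++\psi_-)/\sqrt2$ and $w=2z_0/T$. Each of them lowers $z$ by $w$. They are allowed for large $T$, because $\sigma_z$ is uniformly positive definite for $|z|\le z_0$. This leads to $\sigma_{-z_0}=(1-\zeta)\sigma_{-\gamma}+\zeta\sigma_\gamma$. A last move with $\theta=\psi$ and $w=\zeta$ produces $\sigma_{-\gamma}$, so the protocol is exact.

In the $T$ middle moves, $\tau^{-1}-\sigma_z^{-1}$ tends uniformly to zero as $T\to\infty$. Moreover,
\begin{equation}
\langle\theta|\sigma_z^{-1}|\theta\rangle=\frac{1-2z}{2(\gamma^2-z^2)},\qquad
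\langle\F\theta|\sigma_z^{-1}|\F\theta\rangle=\frac{1+2z}{2(\gamma^2-z^2)} .
\end{equation}
The geometric mean of these two numbers is at most $1/[2(\gamma^2-z^2)]$. Sum (\ref{move}) using (\ref{hol}), let $T\to\infty$, and then let $\zeta\to0$. The first and last moves cost at most $2\zeta\log d+h(\zeta)$ each, which vanishes in the limit. Theorem 1 gives
\begin{equation}
\Upsilon\le4\gamma\log d-\int_{-\gamma}^{\gamma}\log\big[2(\gamma^2-z^2)\big]\,dz
=4\gamma\log d+2\gamma\log\frac{e^2}{8\gamma^2}.
\end{equation}
Since $e^2<8$, this proves (\ref{up}). The upper bound in (\ref{wer}) follows from $4\gamma\log(1/\gamma)\le4(\log e)/e<2.2$.

\medskip\noindent{\bf Optimality.} For a Werner state, $\sqrt\rho=u+v\F$ with $u+v=\sqrt{q/d_+}$ and $u-v=\sqrt{p/d_-}$. With $|\Gamma\rangle=\sum_j|jj\rangle$, a purification is
\begin{equation}
\psi=u\,|\Gamma\rangle_{AR_1}|\Gamma\rangle_{BR_2}+v\,|\Gamma\rangle_{BR_1}|\Gamma\rangle_{AR_2}.
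\end{equation}
Its coefficient matrix across the cut $AR_1|R_2B$ is $u|\Gamma\rangle\langle\Gamma|+v1$. The state of $AR_1$ thus has the eigenvalue $v^2$ with multiplicity $d^2-1$, and one further eigenvalue. For $BR_1$, the roles of $u$ and $v$ are exchanged. Put $x=(d^2-1)u^2$ and $y=(d^2-1)v^2$, so that $x-y=2\gamma\sqrt{1-d^{-2}}$. Then
\begin{eqnarray}
\Upsilon\ \ge\ g(R_1)&=&(x-y)\log(d^2-1)+h(x)-h(y)\nonumber\\
&\ge&2\gamma(1-d^{-2})\log(d^2-1)-1\nonumber\\
&=&2\gamma\big[2\log d-h(d^{-2})\big]-1\ \ge\ 4\gamma\log d-2 .\qquad\square
\end{eqnarray}

The earlier upper bounds do not detect this saving. For a Werner state, $S(AB)\ge\log d_-\ge2\log d-2$. Also $E_C(A{:}R)\ge S(AB)-S(B)\ge\log d-2$, and likewise for $B$. For $0<p<1$ the state has full rank, so it has no proper common subspace in the sense of \cite{LBYL}. These bounds all give $2\log d-O(1)$, whereas the true coefficient of $\log d$ is $4\sqrt{p(1-p)}$.

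The saving is present already for GHZ-like states. Two slightly depolarized copies of the same uniformly random logical qubit form a Werner source with $d=2$ and small $p$. As $p\to0$, the bound (\ref{up}) tends to zero, while $S(AB)$ tends to $\log3$.

\begin{table}[h]\center
\begin{tabular}{|c|c|c|}
\hline
Source & Optimal cost & Direction proved here\\
\hline
One side classical & $S(A|B)+S(B|A)$ & lower bound\\
Degradable & $|S(A)-S(B)|$ & upper bound\\
Werner & $4\sqrt{p(1-p)}\log d+O(1)$ & both bounds\\
\hline
\end{tabular}
\caption{Ebits per copy needed for BQT. In the first two rows, the opposite bound is from \cite{OW}.}
\end{table}

\section{Notes on noisy channel}
Suppose that each qubit of the channel independently undergoes a bit-flip, phase-flip or bit-phase-flip error with probability $\nu$, with one type of error throughout, as in \cite{TV}. Each Bell pair then becomes
\begin{equation}
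\omega=(1-f)|\Phi^+\rangle\langle\Phi^+|+f|\Phi'\rangle\langle\Phi'|,\qquad f=2\nu(1-\nu),
\end{equation}
where $\Phi'$ is another Bell state. The phase damping noise of \cite{TV} gives the same form, with $f=[1-(1-\nu)^2]/2$.

\begin{theorem}
Let $\rho$ be classical on one side, and let $U=S(A|B)+S(B|A)$. Suppose that $N=\lfloor rm\rfloor$ pairs $\omega$ are available for $m$ copies, where $r>0$. If $r[1-h(f)]>U$, BQT is possible with fidelity tending to one. If $r[1-h(f)]<U$, the fidelity of every sequence of LOCC protocols tends to zero.
\end{theorem}
The first claim follows from Theorem 3, since hashing distils $1-h(f)$ ebits per pair \cite{BDSW}. For the second, we bound the fidelity without entanglement and then compare $\omega$ with a separable state, following the idea of Rains \cite{Rains}.

Take $A$ to be the classical side. Let $P_A$, $P_B$ and $P_{AB}$ be the $\delta$-typical spectral projectors of $\rho_A^{\otimes m}$, $\rho_B^{\otimes m}$ and $\rho^{\otimes m}$. The vector $\tilde\psi=(P_A\otimes P_B)P_{AB}\psi^{\otimes m}$ differs from $\psi^{\otimes m}$ by $o(1)$ in norm. Its marginal on the users is
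\begin{equation}
\tilde\rho=\sum_{x}|x\rangle\langle x|\otimes\tau_x,\qquad\tau_x=P_B\tau_xP_B,\qquad\|\tau_x\|\le2^{-m(S(AB)-\delta)},
\end{equation}
where $x$ runs over the strings in the range of $P_A$. For a protocol $\Lambda$ and a resource $\sigma$, define
\[
F(\sigma)=\langle\F\tilde\psi|\Lambda(|\tilde\psi\rangle\langle\tilde\psi|\otimes\sigma)|\F\tilde\psi\rangle .
\]
This is linear in $\sigma$, and $0\le F(\sigma)\le\Tr\,\sigma$ for $\sigma\ge0$. The actual fidelity is $F(\omega^{\otimes N})+o(1)$.

If $\sigma$ is a separable state, the channel $\Lambda(\,\cdot\otimes\sigma)$ has product Kraus operators $K_j\otimes L_j$. The Cauchy--Schwarz inequality gives
\begin{equation}
\big|\Tr[\tilde\rho\,\F(K_j\otimes L_j)]\big|=\Big|\sum_x\langle x|L_j\tau_xK_j|x\rangle\Big|
\le2^{-m(S(AB)-\delta)}\|K_jP_A\|_2\|L_jP_B\|_2 .
\end{equation}
The sum of the squares of the left-hand sides is $F(\sigma)$. Since the channel preserves the trace,
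\[
\sum_j\|K_jP_A\|_2^2\|L_jP_B\|_2^2=\Tr P_A\,\Tr P_B\le2^{m(S(A)+S(B)+2\delta)} .
\]
Hence $F(\sigma)\le2^{-m(U-4\delta)}$.

The equal mixture $\sigma_0$ of $\Phi^+$ and $\Phi'$ is separable. After atypical error strings of total weight $o(1)$ are removed, $\omega^{\otimes N}$ is at most $2^{N(1-h(f)+\delta)}\sigma_0^{\otimes N}$. Therefore
\begin{equation}
F(\omega^{\otimes N})\le2^{N(1-h(f)+\delta)-m(U-4\delta)}+o(1),
\end{equation}
which tends to zero if $\delta$ is small enough. $\square$

\medskip
With $f=0$, this is a second proof of the lower bound in (\ref{cq}), independent of Theorem 1, and it shows that the fidelity vanishes below the optimal rate.

For $f\ne1/2$, the optimal number of four-qubit channels per copy is $U/[2(1-h(f))]$. For independent uniformly random GHZ-like states, $U=2$ and this is the familiar hashing rate. The repetition code of \cite{TV} acts on a single copy and helps only for $\nu<0.017$, whereas block coding works for every flip probability $\nu\ne1/2$. For depolarizing or amplitude damping noise, any source can be exchanged at the rate $\Upsilon/E_D$, where $E_D>0$ is the distillable entanglement of a noisy pair. We do not claim that this last rate is optimal.

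\section{Summary}
We have characterized the entanglement needed for BQT of an arbitrary correlated source. It equals the infimum of the information cost of exact one-copy protocols. The main reason is inequality (\ref{key}), which charges the information in each classical message to a loss of local entropy. The formula shows that the uncommon information is additive, proves the conjecture of Oppenheim and Winter on sources with a classical side, and gives the cost of all degradable sources. Swapping in many small coherent steps attains the cost of Werner states up to an additive constant. For sources with a classical side, we also found the optimal rate under flip and phase damping noise.

It remains open whether the infimum in (\ref{main}) can be evaluated by an algorithm, and whether it has a closed form for two-qubit sources of rank three or four.

\section*{Data Availability}
This work is theoretical and involves no data.

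\end{document}
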